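\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem{introcorollary}[introthm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lie}{Lie}
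\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[A classification-free proof of the 2-step decomposition]{A classification-free proof of the 2-step decomposition in quasi-reductive Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a quasi-reductive supergroup. Entova-Aizenbud and Serganova proved that every odd element of $\Lie(G)$ is the sum of a neat element and a balanced element commuting with it. Their proof goes through the classification of simple quasi-reductive Lie superalgebras and a case-by-case study of their distinguished odd elements.

We give a short uniform proof of the strong form of this theorem. It uses only the classical Jacobson--Morozov and Levi--Malcev theorems, with their standard complements, and the finite-dimensional representations of $\fsl_2$ and $\osp(1|2)$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
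\tableofcontents

\section{Introduction}

\subsection{}
Every non-zero nilpotent element of a semisimple Lie algebra lies in a copy of $\fsl_2$. For odd elements of a Lie superalgebra the role of $\fsl_2$ passes to $\osp(1|2)$, but the corresponding statement fails. Entova-Aizenbud and Serganova determined in \cite{ES22} the elements for which it holds. In \cite{ES26} they showed that a general odd element is the sum of one of these and a commuting element which behaves like a differential. The purpose of this paper is to prove the latter result directly.

We work over an algebraically closed field $\kk$ of characteristic zero. Let $G$ be a quasi-reductive supergroup, that is, an affine algebraic supergroup with reductive underlying group $G_{\bar 0}$. We write $\g:=\Lie(G)$, and $\Rep(G)$ for the category of finite-dimensional representations of $G$.

\subsection{Neat and balanced elements}
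The following notions are taken from \cite{ES22,ES26}. An odd nilpotent operator on a finite-dimensional superspace is {\bf neat} if all its Jordan blocks have odd size, and {\bf balanced} if it has no Jordan blocks of odd size greater than $1$.

For $x\in\g_{\bar 1}$ put $x^2:=\frac12[x,x]$, and let $x^2=s+f$ be the Jordan decomposition, with $s$ semisimple and $f$ nilpotent. We denote $s$-invariants by a superscript $s$.
\begin{itemize}
\item The element $x$ is {\bf neat} if $s=0$ and $x$ acts by a neat operator on every finite-dimensional $\g$-module.
\item The element $x$ is {\bf balanced} if it acts by a balanced operator on $M^s$ for every $M\in\Rep(G)$.
\end{itemize}
An $\fsl_2$-triple $(e,h,f)$ in $\g^s_{\bar 0}$ (the zero triple, if $f=0$) gives a decomposition
\begin{equation}\label{eq:weights}
x=x_0+x_{-1}+x_{-2}+\dots,\qquad [h,x_i]=ix_i.
\end{equation}
The component $x_0$ is called an {\bf attractor} of $x$. If $x_{-1}=0$ for some choice of the triple, then $x$ is called {\bf strongly balanced}. Finally, a subalgebra is of {\bf $\osp(1|2)$-type} if it is zero or isomorphic to $\osp(1|2)$.

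\subsection{The 2-step decomposition}
We prove the following statement. It is \cite[Theorem 8.2.1]{ES26}, the strong form of \cite[Theorem 1]{ES26}, with the trivial case $f=0$ included.

\begin{introthm}\label{thm:main}
Let $x\in\g_{\bar 1}$, with Jordan decomposition $x^2=s+f$. One can choose the $\fsl_2$-triple $(e,h,f)$ in $\g^s_{\bar 0}$ so that the decomposition \eqref{eq:weights} has the following properties.
\begin{enumerate}
\item The element $x_{neat}:=x_{-1}$ is neat, and the element $x_{bal}:=x-x_{-1}$ is balanced and strongly balanced.
\item The element $x_{neat}$ lies in an $\osp(1|2)$-type subalgebra $\fo\subset\g^s$ with $[x_{bal},\fo]=[x_0,\fo]=0$. In particular, $[x_{neat},x_{bal}]=0$.
\item The element $x_0$ is an attractor of both $x$ and $x_{bal}$.
\end{enumerate}
\end{introthm}

The argument also characterizes balanced elements. The equivalence of (a) and (d) below is part of \cite[Corollary 8.4.2]{ES26}; condition (b) involves only the adjoint representation.

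\begin{introcorollary}\label{cor:main}
Let $x,s,f$ be as above and let $x_0$ be an attractor of $x$. The following are equivalent:
\begin{enumerate}
\item[(a)] $x$ is balanced;
\item[(b)] the operator $\ad_x$ on $\g^s$ has no Jordan block of size $5$;
\item[(c)] $f\in[x_0,\g^s]$;
\item[(d)] $x$ is strongly balanced.
\end{enumerate}
\end{introcorollary}

\subsection{Earlier work and the idea of the proof}
The proof in \cite{ES26} first passes to a Levi subalgebra in which $x$ is distinguished. The structure theory of quasi-reductive Lie superalgebras then reduces the problem to simple and Takiff superalgebras, and these are treated one family at a time in \cite[Section 7]{ES26}.

Our starting point is an observation from the same paper, \cite[Lemma 4.1.4]{ES26}. The operator $\ad_{x_0}$ is a differential on $\g^s$, and in its cohomology (the Duflo--Serganova superalgebra, see \cite{DS05}) the classes of $e,h,f,x_{-1}$ generate an $\osp(1|2)$-type subalgebra. We add two steps.
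\begin{itemize}
\item We lift this subalgebra to a subalgebra $\fo$ of $\Ker\ad_{x_0}$. To do so, we use the Levi--Malcev theorem to split $(e,h,f)$ into two commuting triples. The first consists of coboundaries, and the second spans $\fo_{\bar 0}$.
\item We conjugate $x$, one weight at a time, until it is the sum of the standard odd generator of $\fo$ and an element commuting with $\fo$. The obstruction at each step vanishes because in an $\osp(1|2)$-module, a vector of negative weight killed by this generator lies in its image.
\end{itemize}

Successive conjugation by exponentials is a standard technique for Maurer--Cartan equations (cf.\ \cite{GM88}). It is applied to neat elements and to strongly balanced elements, separately, in \cite[Lemma 4.3.1, Propositions 5.2.4 and 5.4.1]{ES26}. The iteration in our lifting step is modelled on the usual proof of Malcev's conjugacy theorem, and our Lemma \ref{lem:balanced} is a variant of \cite[Lemma 5.3.1]{ES26}. No result of \cite{ES22} or \cite{ES26} is assumed below.

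In \cite[Sections 8.3 and 8.4]{ES26}, the finiteness of the fibers of the attractor map and the description of the associated tensor functors depend on the classification only through Theorem \ref{thm:main}. So they too become independent of it. The list of distinguished elements is of interest in its own right, and we do not reprove it.

\subsection{Structure of the paper}
Section \ref{sec:prelim} states the classical facts we use. Section \ref{sec:attractor} introduces the differential defined by an attractor and gives a sufficient condition for an operator to be balanced. The subalgebra $\fo$ is constructed in Section \ref{sec:neat}. In Section \ref{sec:decomp} we conjugate $x$ to a normal form and deduce Theorem \ref{thm:main} and Corollary \ref{cor:main}.

\section{Preliminaries}\label{sec:prelim}

All Lie (super)algebras and modules are finite-dimensional. For odd elements $y,y'$ we have $[y,y^2]=0$ and $(y+y')^2=y^2+[y,y']+y'^2$. In any module, $y^2$ acts as the square of the operator $y$.

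\subsection{The Levi--Malcev theorem}\label{ssec:levi}
Let $\fa$ be a Lie algebra with solvable radical $\fr$. We use two facts from \cite[Ch.~I, \S 6.8 and \S 5.3]{Bou}.
\begin{enumerate}
\item[(L1)] Every semisimple subalgebra of $\fa$ is contained in a semisimple subalgebra $\fs$ such that $\fa=\fs\oplus\fr$ as a vector space.
\item[(L2)] The ideal $[\fa,\fr]$ acts by nilpotent operators on every $\fa$-module.
\end{enumerate}

\subsection{Representations of \texorpdfstring{$\fsl_2$}{sl(2)}}
A {\it triple} will mean even elements $(e,h,f)$, possibly all zero, with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. Given a module $M$ over their span, let $M^i$ be the $h$-eigenspace of weight $i$, and put
$$L^i(M):=M^i\cap\Ker f.$$
The following facts hold for simple modules by inspection, and in general by complete reducibility.
\begin{enumerate}
\item[(S1)] For $k\geq0$ we have $\Ker f\cap\im f^k=\bigoplus_{i\leq-k}L^i(M)$. The space $L^0(M)$ is killed by $e,h,f$.
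\item[(S2)] The functor $L^i$ is exact. In particular, an equivariant surjection $M\to N$ maps $L^i(M)$ onto $L^i(N)$.
\item[(S3)] The map $f:M^0\to M^{-2}$ is surjective.
\end{enumerate}

\subsection{Representations of \texorpdfstring{$\osp(1|2)$}{osp(1|2)}}

\begin{lemma}\label{lem:osp}
Let $(e,h,f)$ be a triple in a Lie superalgebra, and let $X$ be an odd element with $[h,X]=-X$ and $X^2=f$. Then $\fo:=\mathrm{span}\{e,h,f,X,[e,X]\}$ is an $\osp(1|2)$-type subalgebra. For every $\fo$-module $M$ we have:
\begin{enumerate}
\item $M=M^{\fo}\oplus\fo M$;
\item $X$ acts on $M$ by a neat operator;
\item $M^i\cap\Ker X\subset X(M^{i+1})$ for all $i<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f=0$ then $\fo=0$ and $M=M^0$, so there is nothing to prove. Let $f\neq0$. Since $[f,X]=0$, the elements $X$ and $Y:=[e,X]$ span a simple $2$-dimensional $\fsl_2$-module. Applying $\ad_e$ twice to $[X,X]=2f$ gives $[X,Y]=h$ and $[Y,Y]=-2e$. Thus $\fo\cong\osp(1|2)$.

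Every $\osp(1|2)$-module is semisimple \cite{DH76}. Every simple one has a basis $v,Xv,\dots,X^{2k}v$ of vectors of weights $k,k-1,\dots,-k$, for some $k\geq0$ \cite{SNR77}. All three assertions follow.
\end{proof}

\section{Attractors and balanced operators}\label{sec:attractor}

\subsection{The setting}\label{ssec:setting}
Until the end of Section \ref{ssec:normal} we fix an arbitrary Lie superalgebra $\fl$, a triple $(e,h,f)$ in $\fl$, and $x\in\fl_{\bar 1}$ such that
$$x^2=s+f,\qquad\text{where $s$ is central in }\fl.$$
In the application, $\fl$ will be $\g^s$. Weights are taken with respect to $h$ unless we say otherwise, and $y_i$ denotes the component of weight $i$ of a vector $y$.

We have $[f,x]=[x^2,x]=0$. By (S1), $x=\sum_{i\leq0}x_i$ with $x_i\in L^i(\fl)$, and $x_0$ commutes with $e,h,f$. The components of weights $0,-1,-2$ of the equation $x^2=s+f$ are
\begin{equation}\label{eq:basic}
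x_0^2=s,\qquad [x_0,x_{-1}]=0,\qquad x_{-1}^2+[x_0,x_{-2}]=f.
\end{equation}
Hence $\ad_{x_0}$ is an odd derivation of $\fl$ which has square zero and commutes with the triple. Put
$$\fk:=\Ker\ad_{x_0},\qquad \fb:=[x_0,\fl].$$
Then $\fk$ is a subalgebra containing $e,h,f,x_{-1}$, the subspace $\fb$ is an ideal of $\fk$, and $x_{-1}^2\equiv f\pmod\fb$. By (S2), we also have
\begin{equation}\label{eq:boundary}
L^i(\fb_{\bar 1})=[x_0,L^i(\fl_{\bar 0})]\qquad\text{for all }i.
\end{equation}

\subsection{A criterion for being balanced}

\begin{lemma}\label{lem:balanced}
Assume that $f\in\fb$. Then $x$ acts by a balanced operator on every $\fl$-module $M$ killed by $s$.
\end{lemma}

\begin{proof}
On $M$ we have $x_0^2=0$, and $x^2=f$ is nilpotent. Since $f\in[x_0,\fl]$, it acts by zero on $\Ker x_0/\im x_0$, and then so does $h=[e,f]$. By (S2),
\begin{equation}\label{eq:acyclic}
L^i(M)\cap\Ker x_0=x_0L^i(M)\qquad\text{for }i<0.
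\end{equation}

Fix $k\geq1$ and consider the $x$-stable subspace $N:=\Ker f\cap\im f^k=\bigoplus_{i\leq-k}L^i(M)$. We claim that $N\cap\Ker x\subset xN$. Let $0\neq m\in N\cap\Ker x$, and let $m_i$ be its component of highest weight. Then $x_0m_i=0$, so by \eqref{eq:acyclic} we have $m_i=x_0m'$ with $m'\in L^i(M)\subset N$. As $x^2m'=0$, the vector $m-xm'$ lies in $N\cap\Ker x$, and all its weights are less than $i$. The claim follows by induction on $i$.

We conclude that $\Ker x\cap\im x^{2k}=N\cap\Ker x\subset\im x^{2k+1}$. This means that $x$ has no Jordan block of size $2k+1$.
\end{proof}

\section{Construction of the neat part}\label{sec:neat}

\subsection{Lifting from cohomology}
The relation $x_{-1}^2=f$ holds only modulo $\fb$. We make it exact by splitting off a part of the triple and changing $x_{-1}$ by an element of $\fb$.

\begin{proposition}\label{prop:lift}
There exist triples $(e',h',f')$, $(e'',h'',f'')$ in $\fk$ with sum $(e,h,f)$, and an element $X\in\fk_{\bar 1}$, such that
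\begin{enumerate}
\item $e',h',f'$ lie in $\fb$ and commute with $e'',h'',f'',X$;
\item $[h'',X]=-X$ and $X\equiv x_{-1}\pmod\fb$;
\item $X^2=f''$.
\end{enumerate}
\end{proposition}

\begin{proof}
{\bf Step 1: the two triples.}
By (L1), write $\fk_{\bar 0}=\fs\oplus\fr$, where $\fr$ is the radical and $\fs$ is a semisimple subalgebra containing $e,h,f$. The ideal $\fs':=\fs\cap\fb$ of $\fs$ has a complementary ideal $\fs''$. Let $(e',h',f')$ and $(e'',h'',f'')$ be the projections of $(e,h,f)$ to $\fs'$ and $\fs''$.

{\bf Step 2: a first choice of $X$.}
We have a decomposition of $\fs$-modules $\fk=\fk^{\fs'}\oplus[\fs',\fk]$, whose second summand lies in $\fb$. Let $X$ be the component of $x_{-1}$ in $\fk^{\fs'}$. Then $[h'',X]=[h,X]=-X$, so (1) and (2) hold.

Consider the error term $n:=X^2-f''$. It commutes with $\fs'$ and has $h''$-weight $-2$. It lies in $\fb$, since $X^2\equiv x_{-1}^2\equiv f\equiv f''\pmod\fb$. We claim that $n\in\fr$.

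Write $n=n_{\fs}+n_{\fr}$ with $n_{\fs}\in\fs$ and $n_{\fr}\in\fr$. In $\fk_{\bar 0}/\fb_{\bar 0}$, the image of $\fs$ is semisimple and the image of $\fr$ is a solvable ideal, so these images intersect trivially. Hence $n_{\fs}\in\fs\cap\fb=\fs'$. But $n_{\fs}$ commutes with $\fs'$, because $n$ does. So $n_{\fs}=0$, as claimed.

{\bf Step 3: removing the error.}
Let $\fn$ be the centralizer of $\fs'$ in $\fb\cap[\fk_{\bar 0},\fr]$. This is an $\fs''$-stable subalgebra containing $n=-\frac12[h'',n]$, and it acts nilpotently on $\fl$ by (L2). By Engel's theorem, the series of $\fs''$-modules $\fn_1:=\fn$, $\fn_{j+1}:=[\fn,\fn_j]$ reaches zero.

Suppose that $n\in\fn_j$. By (S3), there is $a\in\fn_j$ with $[h'',a]=0$ and $[f'',a]=n$. Replace $X$ by $\exp(\ad_a)(X)$. Since $a$ lies in $\fb$ and commutes with $\fs'$ and $h''$, the new element lies in $\fk_{\bar 1}^{\fs'}$ and satisfies (2). Its square is
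$$\exp(\ad_a)(f''+n)\equiv f''+n+[a,f'']=f''\pmod{\fn_{j+1}}.$$
So the new error term lies in $\fn_{j+1}$, and it again has $h''$-weight $-2$. After finitely many repetitions we obtain $X^2=f''$.
\end{proof}

\section{Decomposition of an odd element}\label{sec:decomp}

\subsection{A normal form}\label{ssec:normal}
Fix two triples and an element $X$ with the properties listed in Proposition \ref{prop:lift}. Note that $X\in L^{-1}(\fk)$. Let $\fo\subset\fk$ be the $\osp(1|2)$-type subalgebra generated by $e'',h'',f'',X$ (Lemma \ref{lem:osp}). It commutes with $x_0$ and with $e',h',f'$.

Let $U$ be the group of automorphisms of $\fl$ generated by all $\exp(\ad_w)$ with $w\in\bigoplus_{i<0}L^i(\fl_{\bar 0})$. It fixes $s$ and $f$. Thus every element of the orbit $U.x$ has square $s+f$, and its component of weight $0$ is $x_0$.

\begin{proposition}\label{prop:normal}
The orbit $U.x$ contains an element $X+z$, where $z=x_0+\sum_{i\leq-2}z_i$ commutes with $\fo$.
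\end{proposition}

\begin{proof}
By \eqref{eq:boundary}, $x_{-1}-X=[x_0,v]$ for some $v\in L^{-1}(\fl_{\bar 0})$. Replacing $x$ by $\exp(\ad_v)(x)$, we may assume that $x_{-1}=X$.

By Lemma \ref{lem:osp}(1), $\fl=\fc\oplus\fm$, where $\fc:=\fl^{\fo}$ and $\fm:=[\fo,\fl]$. The subalgebra $\fc$ contains $s,x_0,e',h',f'$. Both summands are stable under $\fo$ and $\fc$, hence under $e,h,f$. So we may write
$$x=X+z+y,\qquad z=x_0+\sum_{j\leq-2}z_j\in\fc,\qquad y\in\bigoplus_{j\leq-2}L^j(\fm).$$
If $y=0$ we are done. Otherwise, let $i\leq-2$ be the highest weight occurring in $y$. Weights are bounded below, so it is enough to find an element of $U.x$ which agrees with $x-y_i$ in all weights $\geq i$.

Since $X^2=f''$ and $[X,z]=0$, the equation $x^2=s+f$ reads
$$[X+z,y]+y^2=s+f'-z^2.$$
The right-hand side lies in $\fc$, the bracket $[X+z,y]$ lies in $\fm$, and $y^2$ has weights at most $2i\leq i-2$. Hence the components of $[X+z,y]$ of weights $i$ and $i-1$ vanish:
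$$[x_0,y_i]=0,\qquad [X,y_i]+[x_0,y_{i-1}]=0.$$
In other words, $y_i$ defines a class $\bar y_i$ in the $\fo$-module $\fk/\fb$, and this class is killed by $X$.

The triple $(e',h',f')$ acts by zero on $\fk/\fb$, so $h$ and $f$ act there as $h''$ and $f''=X^2$. By Lemma \ref{lem:osp}(3), $\bar y_i=[X,\bar u]$ for an even class $\bar u$ of weight $i+1$. Moreover, $[f,\bar u]=[X,\bar y_i]=0$. By (S2), we can lift $\bar u$ to $u\in L^{i+1}(\fk_{\bar 0})$. Then $y_i-[X,u]\in L^i(\fb_{\bar 1})$, and \eqref{eq:boundary} gives
$$y_i=[X,u]+[x_0,v]\qquad\text{for some }v\in L^i(\fl_{\bar 0}).$$

Put $w:=u+v$. Its weights are negative because $i\leq-2$, so $\exp(\ad_w)\in U$. Since $[u,x_0]=0$, we have, modulo weights less than $i$,
$$[w,x]\equiv[u,X]+[v,x_0]=-y_i,\qquad\text{and hence}\qquad\exp(\ad_w)(x)\equiv x-y_i.$$
This is the required element of $U.x$.
\end{proof}

\subsection{Existence of the 2-step decomposition}
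We now return to the quasi-reductive supergroup $G$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The operator $\ad_s$ is the semisimple part of $\ad_{x^2}$, and the latter kills $x$. So $x$ lies in $\fl:=\g^s$. The centralizer of $s$ in $G_{\bar 0}$ is reductive, and $f$ is a nilpotent element of its Lie algebra $\fl_{\bar 0}$. By the Jacobson--Morozov theorem \cite[Section 3.3]{CM93}, $f$ belongs to a triple $(e,h,f)$ in $\fl_{\bar 0}$. We are thus in the setting of Section \ref{ssec:setting}.

Propositions \ref{prop:lift} and \ref{prop:normal} provide $g\in U$ with $g(x)=X+z$. Apply the automorphism $g^{-1}$, which fixes $s$ and $f$, to $X,z,x_0,\fo$ and to the three triples, keeping the same notation. We obtain a triple $(e,h,f)$ in $\g^s_{\bar 0}$ for which
$$x=X+z,\qquad x_{-1}=X\in\fo\subset\g^s,\qquad [z,\fo]=[x_0,\fo]=0.$$
So $x_{neat}=X$ and $x_{bal}=z$ satisfy (2), and $X$ is neat by Lemma \ref{lem:osp}(2).

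Next, $z^2=x^2-X^2=s+f'$. This is the Jordan decomposition of $z^2$, since $f'$ belongs to the triple $(e',h',f')$ in $\g^s_{\bar 0}$. As $h''$ commutes with $z$, the weight components of $z$ for $h'$ are the same as those for $h$. Hence $x_0$ is an attractor of $z$, which proves (3), and $z$ is strongly balanced because $z_{-1}=0$.

Finally, \eqref{eq:basic} applied to $z$ and $(e',h',f')$ gives $f'=[x_0,z_{-2}]$. By Lemma \ref{lem:balanced}, $z$ acts by a balanced operator on $M^s$ for every $M\in\Rep(G)$. This completes the proof of (1).
\end{proof}

\begin{remark}
The reductivity of $G_{\bar 0}$ was used only to find the triple. Theorem \ref{thm:main} therefore holds for an odd element of the Lie superalgebra of any affine algebraic supergroup, provided that $f$ belongs to a triple commuting with $s$.
\end{remark}

\subsection{Balanced elements}

\begin{proof}[Proof of Corollary \ref{cor:main}]
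Let $\fl:=\g^s$, and let $(e,h,f)$ be a triple which produces the attractor $x_0$.

(a)$\Rightarrow$(b). Take $M=\g$ in the definition of a balanced element.

(b)$\Rightarrow$(c). On $\fl$ we have $\ad_x^2=\ad_f$, so $f=-\frac12\ad_f^2(e)$ lies in $\Ker\ad_x\cap\im\ad_x^4$. By (b), it lies in $\im\ad_x^5$; that is, $f=[x,a]$ with $a\in\im\ad_f^2$. We have $[f,a]=[x,f]=0$, so by (S1) the weights of $a$ are at most $-2$. Taking components of weight $-2$ gives $f=[x_0,a_{-2}]$.

(c)$\Rightarrow$(d). The ideal $\fb$ of $\fk$ contains $f$, hence also $h$, $e$ and $x_{-1}=-[h,x_{-1}]$. So the conclusions of Proposition \ref{prop:lift} hold with $(e',h',f')=(e,h,f)$ and $X=0$. With this choice, the proof of Theorem \ref{thm:main} yields a triple for which $x_{-1}=0$.

(d)$\Rightarrow$(a). For a triple with $x_{-1}=0$, equation \eqref{eq:basic} shows that the hypothesis of Lemma \ref{lem:balanced} holds.
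\end{proof}

\end{document}
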